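\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Stochastic Volterra control at arbitrary discount rates:\\ the ergodic limit and a phase transition}
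\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study infinite horizon control of stochastic Volterra integral equations whose kernels may be singular at the origin and decay only polynomially. The diffusion coefficient is nondegenerate and may depend on the state and the control. The drift is required to be stable only at large distances. Caputo fractional equations of every order $\alpha\in(1/2,1)$ are included. We prove a Lipschitz estimate for the value function which is uniform in the discount rate and the horizon. It yields the vanishing discount limit with a sharp rate, a solution of the ergodic Bellman equation, and Pontryagin's maximum principle at every discount rate $\lambda\geq0$. When the diffusion coefficient is not controlled, we also construct stationary optimal feedback controls. Finally, we show that memory can cause a phase transition. For a scalar linear fractional system with a symmetric cost, the ergodic value is not differentiable in a parameter of the cost, and there are optimal controls with opposite nonzero long-run means.
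\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra integral equation; ergodic control; vanishing discount; infinite horizon backward stochastic Volterra integral equation; phase transition.

\section{Introduction}

Stochastic Volterra integral equations (SVIEs) describe noisy systems with memory. We consider the controlled SVIE
\begin{equation}\label{state}
X(t)=\varphi(t)+\int^t_0K(t-s)\bigl\{b(X(s),u(s))\rd s+\sigma(X(s),u(s))\rd W(s)\bigr\},\quad t\geq0,
\end{equation}
with the cost functional and value function
\begin{equation}\label{cost}
J_{\lambda,T}(\varphi,u):=\bE\Bigl[\int^T_0e^{-\lambda t}h(X(t),u(t))\rd t\Bigr],\qquad V_{\lambda,T}(\varphi):=\inf_uJ_{\lambda,T}(\varphi,u).
\end{equation}
We write $V_\lambda:=V_{\lambda,\infty}$ for $\lambda>0$. The main example is the Caputo fractional stochastic differential equation
\begin{equation}\label{FSDE}
{}^{\mathrm C}\!D^\alpha_{0+}X(t)=b_0(X(t),u(t))+\sigma(X(t),u(t))\frac{\mathrm dW(t)}{\mathrm dt},\qquad X(0)=x_0,
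\end{equation}
of order $\alpha\in(1/2,1)$. Its solution is neither a Markov process nor a semimartingale.

Yong~\cite{Yo08} identified the adjoint equations of Volterra control problems as backward SVIEs (BSVIEs). Hamaguchi~\cite{Ha21} developed BSVIEs on the infinite horizon and deduced a maximum principle for discounted problems with singular kernels. That theory needs a discount rate which dominates the Lipschitz constants of the system. For \eqref{FSDE} with $\alpha=0.6$ and a diffusion coefficient with Lipschitz constant $1$, its condition forces $\lambda>38$. The long-run behavior of the system then has almost no weight in the cost. This leaves open what happens for small $\lambda$, and for the long-run average (ergodic) criterion which appears as $\lambda\downarrow0$.

We answer this question for nondegenerate noise. The kernel is completely monotone, and its tail $\bar K(t):=\int^\infty_tK(s)\rd s$ is square integrable. These assumptions cover \eqref{FSDE} for every $\alpha\in(1/2,1)$ when $b_0$ is dissipative at large distances (Example~\ref{exam: FSDE}). The central result is the estimate
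\begin{equation}\label{Lip}
|V_{\lambda,T}(\varphi)-V_{\lambda,T}(\varphi')|\leq C\sum^\infty_{k=0}e^{-\lambda k}\|\varphi-\varphi'\|_{L^2(k,k+1)},
\end{equation}
where \emph{$C$ depends neither on $\lambda$ nor on $T$} (Theorem~\ref{theo: Lip}). The Lipschitz constants of $b$ and $\sigma$ may be arbitrarily large, and $\sigma$ may be controlled. We draw three consequences.
\begin{itemize}
\item
The ergodic problem has a value $\rho$ which does not depend on $\varphi$, and $\lambda V_\lambda(\varphi)\to\rho$ at a sharp rate (Theorem~\ref{theo: ergodic}). For \eqref{FSDE} the rate is $\lambda^\alpha$, in place of the rate $\lambda$ of diffusions. The ergodic Bellman equation has a Lipschitz solution (Theorem~\ref{theo: Bellman}).
\item
If $\sigma$ is not controlled and the control set is compact, there is a stationary causal feedback which is optimal, for each $\lambda\geq0$ (Theorem~\ref{theo: feedback}).
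\item
Along an optimal control, the adjoint BSVIE of \cite{Ha21} is solvable and the maximum principle holds for each $\lambda\geq0$, with bounds independent of $\lambda$ (Theorem~\ref{theo: MP}).
\end{itemize}

Estimate \eqref{Lip} does not say that the optimally controlled system has a unique long-run behavior. For the scalar system ${}^{\mathrm C}\!D^\alpha_{0+}X=-X+u+\sqrt\epsilon\,\dot W$ with running cost $\frac12u^2-|x|-\nu x$, we prove that the ergodic value has a corner at $\nu=0$ whenever $\alpha\in(1/2,1)$ and $\epsilon$ is below an explicit positive threshold (Theorem~\ref{theo: phase}). For $\alpha=1$ it is analytic in $\nu$ at every noise level.

We now compare these results with earlier work. Ergodic control of diffusions is classical; see \cite{ArLi98}. The approach through ergodic backward stochastic differential equations (BSDEs) is due to Fuhrman, Hu and Tessitore~\cite{FuHuTe09}, and Debussche, Hu and Tessitore~\cite{DeHuTe11} treated weakly dissipative drifts with an invertible noise operator. Degenerate noise in infinite dimensions is considered under dissipativity conditions in \cite{CoGuTe18,GuTe19}, and path-dependent ergodic problems are studied in \cite{LiLiTo26}. The Markovian lift of \eqref{FSDE} has finite-dimensional noise in an infinite-dimensional space, and it does not forget its initial state at an exponential rate even when the equation is linear. Infinite horizon and ergodic maximum principles for diffusions were obtained under dissipativity conditions in \cite{CoFe15,OrTeVe19,OrVe17}.

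For SVIEs on a finite horizon, feedback controls are constructed in \cite{HaWa24} for linear-quadratic problems and in \cite{BoFe26} for linear dynamics with additive noise, and a global maximum principle is proved in \cite{Ha25}. Infinite horizon problems with delay and differentiable kernels are considered in \cite{DjNaYa26}. For uncontrolled SVIEs, Hamaguchi constructed an asymptotic coupling in \cite{Ha24} and studied exponential ergodicity in \cite{Ha26}. The long-time results of \cite{Ha24} need an exponentially decaying kernel, and the fractional case is left open there. We are not aware of an earlier treatment of ergodic control for nonlinear SVIEs with polynomially decaying kernels.

Our proof of \eqref{Lip} borrows the generalized coupling of Hairer, Mattingly and Scheutzow~\cite{HaMaSc11}, used for SVIEs in \cite{Ha24}, and the weighted oscillation argument of Hairer and Mattingly~\cite{HaMa11}. The new step is to bound the value function by itself on long time blocks. The memory which a block of length $R$ leaves beyond the following block has size $\sqrt R\,\bar K(R/2)$. This tends to zero, while the probability of a successful coupling does not deteriorate with $R$. The condition $\bar K\in L^2$ is an analogue of the square summability condition of Johansson and \"Oberg~\cite{JoOb03} for $g$-measures. For \eqref{FSDE} it reads $\alpha>1/2$, which is needed anyway to define the stochastic integral. The phase transition is of the type discovered by Dyson~\cite{Dy69}; see \cite{OsSp99} for Gibbs measures on paths. We prove it by the infrared method of Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS78}.

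Our hypotheses do not contain those of \cite{Ha21}, which allows degenerate noise, non-convolution kernels and quadratic costs when $\lambda$ is large. Without noise, both \eqref{Lip} and the independence of the ergodic value from $\varphi$ can fail (Remark~\ref{rem: degenerate}).

Section~\ref{section: SVIE} contains the setting and the dynamic programming principle. Section~\ref{section: Lip} proves \eqref{Lip}. Section~\ref{section: ergodic} treats the ergodic limit and feedback controls, and Section~\ref{section: MP} the maximum principle. Fractional equations and the phase transition are the subject of Section~\ref{section: examples}.

\subsection*{Notation}

Matrices carry the Frobenius norm, and $z^k$ is the $k$-th column of $z$. For a function $\psi$ on $(0,\infty)$, $[\psi]_p$ is its $L^p$-norm, and $[\psi]_I$ is its $L^2$-norm on an interval $I$. For $R\in\bN$ we put
\[
[\psi]_\bH:=\sum^\infty_{k=0}[\psi]_{(k,k+1)},\qquad [\psi]_{>R}:=\sum^\infty_{k=1}[\psi]_{(kR,kR+R)}.
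\]
We write $L^2:=L^2(0,\infty;\bR^n)$, and $\bH\subset L^2$ is the separable Banach space with the norm $[\cdot]_\bH$. Note that $[\psi]_1\vee[\psi]_2\leq[\psi]_\bH$.

A \emph{basis} is a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},\bP)$ satisfying the usual conditions, together with an $n$-dimensional $(\cF_t)$-Brownian motion $W$. We write $\bE_t:=\bE[\,\cdot\,|\cF_t]$ and $\|\xi\|_\bP:=\bE[|\xi|^2]^{1/2}$. For progressively measurable processes $f$ and $g$ with values in $\bR^n$ and $\bR^{n\times n}$, and a kernel $G$, let
\[
G\star(f,g)(t):=\int^t_0G(t-s)\{f(s)\rd s+g(s)\rd W(s)\},\qquad\|f,g\|_I:=\bE\Bigl[\int_I(|f|^2+|g|^2)\rd s\Bigr]^{1/2}.
\]
Ordinary convolution on $(0,\infty)$ is denoted by $*$.

\section{Controlled SVIEs with long memory}\label{section: SVIE}

Let $U$ be a nonempty Borel subset of a Euclidean space, and fix $u_*\in U$. A \emph{control} is a progressively measurable $U$-valued process on a basis. The following assumption is in force throughout Sections~\ref{section: SVIE}--\ref{section: MP}.

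\begin{assum}\label{assum: main}
\begin{itemize}
\item[(i)]
$K:(0,\infty)\to(0,\infty)$ is completely monotone, and $[K]_1$, $[K]_2$ and $[\bar K]_2$ are finite.
\item[(ii)]
The maps $b$, $\sigma$ and $h$ are continuous on $\bR^n\times U$, with values in $\bR^n$, $\bR^{n\times n}$ and $\bR$. There is $L\geq1$ such that each $\phi\in\{b,\sigma,h\}$ satisfies
\[
|\phi(x,u)-\phi(x',u)|\leq L|x-x'|,\qquad|\phi(x,u)-\phi(x,u')|\leq L,\qquad|\phi(0,u)|\leq L.
\]
\item[(iii)]
$\sigma(x,u)$ is invertible, $|\sigma(x,u)|\leq L$ and $|\sigma(x,u)^{-1}|\leq L$.
\item[(iv)]
There is $\ell\geq0$ with $\ell[K]_1<1$ such that $|b(x,u)-b(x',u')|\leq\ell|x-x'|+L$.
\end{itemize}
\end{assum}

Condition (iv) restricts $b$ only at large distances. Every bounded Lipschitz drift satisfies it with $\ell=0$, after enlarging $L$. The letter $C$ denotes constants which depend only on $K,L,\ell,n$, and further dependence is shown by subscripts. We set
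\[
m(T):=1+\int^T_0\bar K(t)\rd t.
\]
This function is concave, and $m(T)\leq C\sqrt T$ for $T\geq1$.

The contraction argument in exponentially weighted norms of \cite[Section 2]{Ha21} works on any basis. It gives a solution of \eqref{state} with $\bE\int^T_0|X|^2\rd t<\infty$ for all finite $T$. It also gives the following estimate. If $\bE\int^T_0|D|^2\rd t<\infty$, and if $|D|\leq|\psi+K\star(f,g)|$ and $|f|+|g|\leq c|D|$ on $(0,T)$, then
\begin{equation}\label{local}
\bE\int^T_0|D|^2\rd t\leq C_{c,T}\,\bE\int^T_0|\psi|^2\rd t.
\end{equation}
By stopping, the solution is unique among adapted processes with locally square integrable paths. Moreover,
\begin{equation}\label{local Lip}
|J_{\lambda,T}(\varphi,u)-J_{\lambda,T}(\varphi',u)|\leq C_{T_0}[\varphi-\varphi']_{(0,T)},\qquad\lambda\geq0,\ T\leq T_0<\infty.
\end{equation}

As in Viens and Zhang~\cite{ViZh19}, we record the past through a forward curve. Define the $L^2$-valued random variables
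\[
N_t[f,g]:=\int^t_0K(t-s+\cdot)\{f(s)\rd s+g(s)\rd W(s)\},\qquad\Phi_t:=\varphi(t+\cdot)+N_t[b(X,u),\sigma(X,u)].
\]
The process $\Phi$ is continuous in probability, and we take a progressively measurable version. We write $X^{\varphi,u}$ and $\Phi^{\varphi,u}$ when needed. The following \emph{flow property} is immediate from \eqref{state}. The processes $X(t+\cdot)$ and $\Phi_{t+\cdot}$ are the state and the forward curve for the input $\Phi_t$, the control $u(t+\cdot)$ and the Brownian motion $W(t+\cdot)-W(t)$.

The first lemma measures how much memory the system keeps.

\begin{lemm}\label{lemm: memory}
Write $N_t=N_t[f,g]$, and let $\cN_t$ be the supremum of $\|f,g\|_I$ over intervals $I\subset(0,t)$ of length at most $1$. There are numbers $\varepsilon_R\to0$, depending only on $K$, such that the following hold.
\begin{itemize}
\item[(i)]
$\|[N_t]_2\|_\bP\leq C\cN_t$, and $\|[N_t\1_{(0,T)}]_\bH\|_\bP\leq Cm(t\wedge T)\cN_t$ for $T\in(0,\infty]$.
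\item[(ii)]
$\|[N_t]_{>R}\|_\bP\leq\varepsilon_R\cN_t$ for $t\leq2R$.
\item[(iii)]
$\frac1R\int^{2R}_R\bE\bigl[[N_t]^2_2+[N_t]^2_{>R}\bigr]\rd t\leq\varepsilon^2_R\|f,g\|^2_{(0,2R)}$.
\end{itemize}
\end{lemm}

\begin{proof}
Split $(0,t)$ into the intervals $I_j:=((t-j-1)^+,t-j)$, $0\leq j<t$. Since $K$ is nonincreasing,
\begin{equation}\label{block}
\|[N_t]_{(k,k+1)}\|_\bP\leq\sqrt2\sum_{0\leq j<t}[K]_{(k+j,k+j+1)}\|f,g\|_{I_j}.
\end{equation}
The numbers $s_k:=[K(k+\cdot)]_\bH$ satisfy $s_0\leq[K]_2+[K]_1$ and $s_k\leq\bar K(k-1)$ for $k\geq1$. Hence $\sum_ks^2_k<\infty$ and $\sum_{k<T}s_k\leq Cm(T)$. Summing \eqref{block}, or its square, over $k$ gives (i).

Next, $\|N_t(r)\|_\bP\leq K(r)\sqrt{t+1}\,\|f,g\|_{(0,t)}$ and $R\sum_{k\geq1}K(kR)\leq2\bar K(R/2)$. Thus, for $t\leq2R$,
\[
\|[N_t]_{>R}\|_\bP\leq C\bar K(R/2)\|f,g\|_{(0,t)}\leq C\sqrt R\,\bar K(R/2)\cN_t.
\]
By Young's inequality and the It\^o isometry,
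\[
\int^{2R}_0\bE|N_t(r)|^2\rd t\leq\bigl(\bar K(r)+[K]_{(r,\infty)}\bigr)^2\|f,g\|^2_{(0,2R)}.
\]
The right side is integrable in $r$, because $\int^\infty_0[K]^2_{(r,\infty)}\rd r=\int^\infty_0rK(r)^2\rd r\leq[K]^2_1$. So (ii) and (iii) hold with $\varepsilon_R:=C\{R^{-1/2}+\sqrt R\,\bar K(R/2)\}$. This tends to zero, since $\bar K$ is nonincreasing and square integrable.
\end{proof}

We compare the state with a noiseless reference path. Let $\bar X^\varphi$ solve $\bar X^\varphi=\varphi+K*b(\bar X^\varphi,u_*)$, and put $\bar\Phi^\varphi_t:=\varphi(t+\cdot)+N_t[b(\bar X^\varphi,u_*),0]$.

\begin{lemm}\label{lemm: spread}
\begin{itemize}
\item[(i)]
For every control, $\|X^{\varphi,u}(t)-\bar X^\varphi(t)\|_\bP\leq C$ for a.e.\ $t$. Consequently, $\Phi^{\varphi,u}_t-\bar\Phi^\varphi_t=N_t[f,g]$ with $\|f(s)\|_\bP+\|g(s)\|_\bP\leq C$ for a.e.\ $s$. Here $\varphi$ may be any square integrable $\cF_0$-measurable random element of $L^2$.
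\item[(ii)]
We have $|\bar X^0|\leq C$. For $\varphi,\psi\in L^2$, we have $|\bar X^{\varphi+\psi}-\bar X^\varphi|\leq C+\tilde\psi$ for some $\tilde\psi\geq0$ with $[\tilde\psi]_2\leq C[\psi]_2$.
\end{itemize}
\end{lemm}

\begin{proof}
Suppose that a locally square integrable function $e\geq0$ satisfies $e\leq C+|\psi|+\ell K*e$. Since $\ell[K]_1<1$, iteration gives
\[
e\leq\frac C{1-\ell[K]_1}+|\psi|+\sum_{i\geq1}(\ell K)^{*i}*|\psi|.
\]
By Assumption~\ref{assum: main}, this applies with $\psi=0$ to $e=\|X-\bar X^\varphi\|_\bP$ and to $e=|\bar X^0|$. It also applies to $e=|\bar X^{\varphi+\psi}-\bar X^\varphi|$.
\end{proof}

In particular, for all $\varphi\in L^2$, all controls and all $t\geq0$,
\begin{equation}\label{growth}
\bE\int^{t+1}_t|X(s)|^2\rd s\leq C(1+[\varphi]_2)^2.
\end{equation}
Thus \eqref{cost} is well defined for $\lambda\geq0$ and $T\in[0,\infty]$ with $(\lambda,T)\neq(0,\infty)$. For $\lambda>0$ we also get
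\begin{equation}\label{truncation}
|V_{\lambda,T}(\varphi)-V_\lambda(\varphi)|\leq C_\lambda e^{-\lambda T}(1+[\varphi]_2).
\end{equation}

\begin{lemm}[Dynamic programming]\label{lemm: DPP}
\begin{itemize}
\item[(i)]
$V_{\lambda,T}$ is the same on every basis.
\item[(ii)]
For every control, the following process is a submartingale for finite $t\in[0,T]$:
\begin{equation}\label{DPP}
\int^t_0e^{-\lambda s}h(X(s),u(s))\rd s+e^{-\lambda t}V_{\lambda,T-t}(\Phi_t).
\end{equation}
Its expectation lies between $V_{\lambda,T}(\varphi)$ and $J_{\lambda,T}(\varphi,u)$.
\item[(iii)]
For finite $T$, every control on $[0,t]$ has a continuation with $\bE_t\int^{t+T}_th(X,u)\rd s\leq V_{0,T}(\Phi_t)+1$.
\end{itemize}
\end{lemm}

\begin{proof}
We use Krylov's approximation by step controls \cite[Chapter 3]{Kr80}. Let $T<\infty$, and let $\Pi=\{0=t_0<\dots<t_j=T\}$. Put $v^\Pi_T:=0$ and, with $\delta=t_{i+1}-t_i$,
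\[
v^\Pi_{t_i}(\chi):=\inf_{a\in U}\bE\Bigl[\int^\delta_0e^{-\lambda s}h(X^{\chi,a}(s),a)\rd s+e^{-\lambda\delta}v^\Pi_{t_{i+1}}(\Phi^{\chi,a}_\delta)\Bigr].
\]
These functions do not depend on the basis. The expectation is Lipschitz in $\chi\in L^2$, uniformly in $a$. As $L^2$ is separable, it has countably valued Borel approximate minimizers. By the flow property and backward induction, $v^\Pi_{t_i}$ is, on every basis, the infimum of $J_{\lambda,T-t_i}$ over controls which are constant on the intervals of the shifted partition. Also, for a control which is constant on the intervals of $\Pi$, the process \eqref{DPP} with $v^\Pi_t$ in place of $V_{\lambda,T-t}$ is a submartingale along $\Pi$.

Fix $s<t$, and take increasing partitions which contain $s,t$ and whose mesh tends to zero. The corresponding step controls are dense for convergence in measure \cite[Lemma 3.2.6]{Kr80}. By \eqref{local} and dominated convergence, the state, the cost and $\Phi_t$ are continuous in mean square under this convergence. Hence $v^\Pi_r\downarrow V_{\lambda,T-r}$ for $r=0,s,t$, which proves (i). The submartingale inequality follows for step controls, and then for all controls by \eqref{local Lip}. The case $T=\infty$ follows from \eqref{truncation}.

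For (iii), partition $L^2$ into countably many Borel sets of small diameter. By (i) and \eqref{local Lip}, each set has a control, adapted to the Brownian filtration, which is within $1$ of optimal at all its points. Apply to $W(t+\cdot)-W(t)$ the control of the set which contains $\Phi_t$.
\end{proof}

\section{A Lipschitz estimate independent of the discount rate}\label{section: Lip}

\subsection{A generalized coupling}

For $\kappa>0$, let $K_\kappa$ solve $K_\kappa+\kappa K*K_\kappa=K$. The resolvent of a locally integrable completely monotone kernel is completely monotone \cite[Chapter 5, Theorem 3.1]{GrLoSt90}. So $K_\kappa$ is nonnegative and nonincreasing, and therefore
\[
K_\kappa\leq K,\qquad[K_\kappa]_1\leq1/\kappa,\qquad K_\kappa(t)\leq1/(\kappa t).
\]
By dominated convergence, $[K_\kappa]_\bH\to0$ as $\kappa\to\infty$. We fix $\kappa\geq1$ with
\begin{equation}\label{kappa}
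8L[K_\kappa]_\bH\leq1,
\end{equation}
and put $A:=3\kappa L$ and $\vartheta(a):=(1-e^{-A^2a^2})^{1/2}$. Note that $\vartheta(a)<1$ and $\vartheta(a)\leq Aa$.

\begin{lemm}\label{lemm: coupling}
Let $\varphi,\psi\in L^2$, $a:=[\psi]_2$ and $X=X^{\varphi,u}$. Let $X'$ solve
\begin{equation}\label{coupled}
X'=\varphi+\psi+K\star\bigl(b(X',u)-\kappa(X'-X),\sigma(X',u)\bigr).
\end{equation}
Then $D:=X'-X$ satisfies $\bE\int^\infty_0|D|^2\rd t\leq16a^2$. For each $\tau<\infty$, there are a probability $\bQ\sim\bP$ and a $\bQ$-Brownian motion for which $X'$ is, on $[0,\tau]$, the state with input $\varphi+\psi$ and control $u$. The density $\cD:=\mathrm d\bQ/\mathrm d\bP$ satisfies, for every random variable $\Xi$,
\begin{equation}\label{Hellinger}
\tfrac12\bE|\cD-1|\leq\vartheta(a),\qquad\bE|(\cD-1)\Xi|\leq(1\wedge Aa)\bigl(\|\Xi\|_\bP+\|\Xi\|_\bQ\bigr).
\end{equation}
\end{lemm}

\begin{proof}
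Put $f:=b(X',u)-b(X,u)$ and $g:=\sigma(X',u)-\sigma(X,u)$. Then $D+\kappa K*D=\psi+K\star(f,g)$. By the stochastic Fubini theorem,
\[
D=\psi-\kappa K_\kappa*\psi+K_\kappa\star(f,g).
\]
In the norm of $L^2(\Omega\times(0,T))$, this and \eqref{kappa} give $\|D\|\leq2a+\frac12\|D\|$ for each finite $T$. The first claim follows.

Let $\theta:=\kappa\sigma(X',u)^{-1}D\1_{[0,\tau]}$ and $\cD_t:=\exp(\int^t_0\langle\theta,\mathrm dW\rangle-\frac12\int^t_0|\theta|^2\rd s)$. We check that $\bE\cD_\tau=1$. Let $\tau_j$ be the minimum of $\tau$ and the first time at which $\int^t_0|\theta|^2\rd s=j$, and let $\bQ_j:=\cD_{\tau_j}\bP$. Under $\bQ_j$, up to time $\tau_j$, we have $D=\psi+K\star(f-\sigma(X,u)\theta,g)$, where the stochastic integral is taken with respect to the Brownian motion $W-\int^{\cdot\wedge\tau_j}_0\theta\rd s$. Both integrands are bounded by $C|D|$. Applying \eqref{local} to $D\1_{[0,\tau_j]}$, we get
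\[
\bE[\cD_{\tau_j}\log\cD_{\tau_j}]=\tfrac12\bE_{\bQ_j}\int^{\tau_j}_0|\theta|^2\rd s\leq C_\tau a^2.
\]
So the variables $\cD_{\tau_j}$ are uniformly integrable, and $\cD:=\cD_\tau$ is a probability density. Girsanov's theorem gives the second claim, with the Brownian motion $W-\int^\cdot_0\theta\rd s$.

Finally, $-\bE\log\cD=\frac12\bE\int^\tau_0|\theta|^2\rd s\leq A^2a^2$. By Jensen's inequality, $r:=\bE\sqrt\cD\geq e^{-A^2a^2/2}$. Since $\|\sqrt\cD\pm1\|^2_\bP=2\pm2r$, the Cauchy--Schwarz inequality gives $\bE|\cD-1|\leq2\sqrt{1-r^2}$ and
\[
\bE|(\cD-1)\Xi|\leq\sqrt{2-2r}\,\|(\sqrt\cD+1)\Xi\|_\bP\leq Aa\bigl(\|\Xi\|_\bP+\|\Xi\|_\bQ\bigr).
\]
The same bound with $1$ in place of $Aa$ follows from $|\cD-1|\leq\cD+1$.
\end{proof}

\subsection{The main estimate}

\begin{theo}\label{theo: Lip}
Under Assumption~\ref{assum: main}, there is a constant $C=C(K,L,\ell,n)$ such that
\[
|V_{\lambda,T}(\varphi)-V_{\lambda,T}(\varphi')|\leq C\sum_{0\leq k<T}e^{-\lambda k}[\varphi-\varphi']_{(k,(k+1)\wedge T)}
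\]
for all $\varphi,\varphi'\in L^2$, $\lambda\geq0$ and $T\in(0,\infty]$ with $(\lambda,T)\neq(0,\infty)$.
\end{theo}

\begin{proof}
\emph{Step 1: estimates on one block.}
Let $R\in\bN$, let $\psi$ vanish outside $(0,R)$, and put $a:=[\psi]_2$. Fix $\varphi$ and a control $u$, and let $X,X',D$ be as in Lemma~\ref{lemm: coupling}. For $t\geq R$ we have $\psi(t+\cdot)=0$, so the forward curve of \eqref{coupled} is
\[
\Phi'_t=\Phi_t+N_t\bigl[b(X',u)-b(X,u)-\kappa D,\ \sigma(X',u)-\sigma(X,u)\bigr].
\]
By Lemma~\ref{lemm: spread} (ii), we can write $b(\bar X^{\varphi+\psi},u_*)-b(\bar X^\varphi,u_*)=f_1+f_2$ with $|f_1|\leq C$ and $[f_2]_2\leq Ca$. By Lemma~\ref{lemm: memory} (iii), there is a deterministic time $\tau\in[R,2R]$ such that
\[
\|[\chi]_2\|_\bP+\|[\chi]_{>R}\|_\bP\leq C\varepsilon_Ra\quad\text{for both }\chi=\Phi'_\tau-\Phi_\tau\text{ and }\chi=N_\tau[f_2,0].
\]
Let $\bQ$ be the measure of Lemma~\ref{lemm: coupling} for this $\tau$. Under $\bQ$, the curve $\Phi'_\tau$ is the forward curve for the input $\varphi+\psi$ and the control $u$. We have
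\begin{align*}
\Phi'_\tau-\bar\Phi^\varphi_\tau&=(\Phi_\tau-\bar\Phi^\varphi_\tau)+(\Phi'_\tau-\Phi_\tau)\\
&=(\Phi'_\tau-\bar\Phi^{\varphi+\psi}_\tau)+N_\tau[f_1,0]+N_\tau[f_2,0].
\end{align*}
Use the first line under $\bP$ and the second under $\bQ$. The last term of each line has just been estimated. The other terms are covered by Lemma~\ref{lemm: spread} (i) and Lemma~\ref{lemm: memory} (i), (ii). We obtain a constant $B\geq1$, \emph{depending only on $K,L,\ell,n$}, with the following property. For all $0<\beta\leq\gamma$, the function $\mathsf n(\chi):=\beta[\chi]_2+\gamma[\chi]_{>R}$ satisfies
\begin{gather}
\|\mathsf n(\Phi'_\tau-\bar\Phi^\varphi_\tau)\|_\bP+\|\mathsf n(\Phi'_\tau-\bar\Phi^\varphi_\tau)\|_\bQ\leq B\beta+B\gamma\varepsilon_R(1+a),\label{spread}\\
\bE\bigl[[\Phi'_\tau-\Phi_\tau]_2+[\Phi'_\tau-\Phi_\tau]_{>R}\bigr]\leq B\varepsilon_Ra.\label{close}
\end{gather}

Let $\Gamma$, $\Gamma'$ and $\bar\Gamma$ be the integrals of $e^{-\lambda t}h$ over $(0,\tau)$ along $(X,u)$, $(X',u)$ and $(\bar X^\varphi,u_*)$, respectively. Lemmas~\ref{lemm: spread} and \ref{lemm: coupling} give $\|\Gamma'-\bar\Gamma\|_\bP+\|\Gamma'-\bar\Gamma\|_\bQ\leq CR(1+a)$ and $\bE|\Gamma'-\Gamma|\leq CRa$. Since $\bar\Gamma$ is deterministic and
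\begin{equation}\label{elementary}
(1\wedge Aa)(1+a)\leq(A+1)a,
\end{equation}
we deduce from \eqref{Hellinger} that
\begin{equation}\label{running}
\bE_\bQ\Gamma'-\bE\Gamma=\bE[(\cD-1)(\Gamma'-\bar\Gamma)]+\bE[\Gamma'-\Gamma]\leq CRa.
\end{equation}

\emph{Step 2: choice of a modulus and of $R$.}
Put
\[
\beta:=\frac{1-\vartheta(2B)}{2B},\qquad\gamma:=4A+\beta,\qquad\delta:=\frac{B\beta}4,\qquad\mathsf d(a):=(1\wedge4Aa)+\beta a.
\]
Then $B\beta\leq\frac12$ and $\beta a\leq\mathsf d(a)\leq\gamma a$. We claim that
\begin{equation}\label{gain}
\vartheta(a)+B\beta(1\wedge Aa)\leq(1-2\delta)\mathsf d(a),\qquad a\geq0.
\end{equation}
If $a\leq1/(4A)$, the left side is at most $\frac32Aa\leq\frac38\mathsf d(a)$. If $1/(4A)\leq a\leq2B$, it is at most $\vartheta(2B)+B\beta=1-B\beta$, while $\mathsf d(a)\geq1$. If $a\geq2B$, it is at most $1+B\beta$, while $\mathsf d(a)\geq1+2B\beta$. This proves \eqref{gain}. None of these constants depends on $R$, so we can now fix $R$ such that
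\begin{equation}\label{R}
(A+2)B\gamma\varepsilon_R\leq\delta\beta.
\end{equation}

\emph{Step 3: from one block to all blocks.}
Fix $\lambda\geq0$ and $T_0<\infty$. Let $\Lambda$ be the smallest constant such that
\[
|V_{\lambda,T}(\varphi+\psi)-V_{\lambda,T}(\varphi)|\leq\Lambda\mathsf d([\psi]_2)
\]
for all $T\leq T_0$, all $\varphi\in L^2$, and all $\psi\in L^2$ vanishing outside $(0,R)$. It is finite by \eqref{local Lip}.

Suppose instead that $\psi$ vanishes outside $(t,t+R)$, where $t<T$. Under the same control, the inputs $\varphi+\psi$ and $\varphi$ give the same state on $(0,t)$, and their forward curves at time $t$ differ by $\psi(t+\cdot)$. By Lemma~\ref{lemm: DPP} (ii),
\begin{equation}\label{shift}
|V_{\lambda,T}(\varphi+\psi)-V_{\lambda,T}(\varphi)|\leq e^{-\lambda t}\Lambda\mathsf d([\psi]_2).
\end{equation}
The input after time $T$ does not affect $V_{\lambda,T}$. Changing one block at a time, we therefore get, for $T\leq T_0$,
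\begin{equation}\label{all blocks}
|V_{\lambda,T}(\chi)-V_{\lambda,T}(\chi')|\leq\Lambda\bigl\{\mathsf d([\chi-\chi']_2)+\gamma[\chi-\chi']_{>R}\bigr\},\qquad\chi,\chi'\in L^2.
\end{equation}

\emph{Step 4: a bound for $\Lambda$.}
Let $2R<T\leq T_0$. Return to the setting of Step 1, and put $F:=V_{\lambda,T-\tau}$. By \eqref{all blocks}, for all $\chi,\chi'\in L^2$,
\[
F(\chi)-\Lambda\bigl\{\tfrac12+\mathsf n(\chi-\bar\Phi^\varphi_\tau)\bigr\}\leq F(\chi')+\Lambda\bigl\{\tfrac12+\mathsf n(\chi'-\bar\Phi^\varphi_\tau)\bigr\}.
\]
Choose a number $c$ between the supremum of the left side and the infimum of the right side. Then
\begin{equation}\label{center}
|F(\chi)-c|\leq\Lambda\bigl\{\tfrac12+\mathsf n(\chi-\bar\Phi^\varphi_\tau)\bigr\},\qquad\chi\in L^2.
\end{equation}
Apply Lemma~\ref{lemm: DPP} under $\bQ$ to the input $\varphi+\psi$, and under $\bP$ to the input $\varphi$. This gives
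\[
V_{\lambda,T}(\varphi+\psi)-J_{\lambda,T}(\varphi,u)\leq\bE_\bQ\Gamma'-\bE\Gamma+\bE\bigl|(\cD-1)(F(\Phi'_\tau)-c)\bigr|+\bE|F(\Phi'_\tau)-F(\Phi_\tau)|.
\]
By \eqref{center}, \eqref{Hellinger} and \eqref{spread}, the term containing $\cD$ is at most
\[
\Lambda\bigl\{\vartheta(a)+(1\wedge Aa)\bigl(B\beta+B\gamma\varepsilon_R(1+a)\bigr)\bigr\}.
\]
By \eqref{all blocks} and \eqref{close}, the last term is at most $\Lambda B\gamma\varepsilon_Ra$. Now use \eqref{elementary}--\eqref{R} and take the infimum over $u$. We obtain
\[
V_{\lambda,T}(\varphi+\psi)-V_{\lambda,T}(\varphi)\leq CRa+(1-\delta)\Lambda\mathsf d(a).
\]
The two inputs can be exchanged. For $T\leq2R$, the difference is at most $C_Ra$ by \eqref{local Lip}. Since $a\leq\mathsf d(a)/\beta$, we conclude that $\Lambda\leq C_R/\beta+(1-\delta)\Lambda$.

Hence $\Lambda\leq C_R/(\beta\delta)$, and this bound depends neither on $\lambda$ nor on $T_0$. For finite $T$, the theorem follows by applying \eqref{shift} to each interval $(k,k+1)$. For $T=\infty$, use \eqref{truncation}.
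\end{proof}

\begin{rem}\label{rem: degenerate}
The noise is essential. Take $K(t)=e^{-t}$, $b(x,u)=2\tanh x$, $\sigma=0$, $h(x,u)=x$ and $\varphi(t)=x_0e^{-t}$. Then $\dot X=2\tanh X-X$. The limit of $\lambda V_\lambda$ depends on the sign of $x_0$. Since $\partial_{x_0}X(t)=e^t$ at $x_0=0$, Fatou's lemma shows that $V_\lambda$ is not Lipschitz in $x_0$ for any $\lambda\in(0,1]$.
\end{rem}

\section{Ergodic control problems}\label{section: ergodic}

\subsection{The vanishing discount limit}

\begin{theo}\label{theo: ergodic}
There is $\rho\in\bR$ such that, for all $\varphi\in L^2$, $T\in(0,\infty)$ and $\lambda>0$,
\begin{align}
|V_{0,T}(\varphi)-\rho T|&\leq C\bigl\{m(T)+[\varphi\1_{(0,T)}]_\bH\bigr\},\label{rate T}\\
|V_\lambda(\varphi)-\rho/\lambda|&\leq C\Bigl\{m(1/\lambda)+\sum_{k\geq0}e^{-\lambda k}[\varphi]_{(k,k+1)}\Bigr\}.\label{rate lambda}
\end{align}
In particular, $V_{0,T}(\varphi)/T\to\rho$ as $T\to\infty$, and $\lambda V_\lambda(\varphi)\to\rho$ as $\lambda\downarrow0$. Every control satisfies $\liminf_{T\to\infty}J_{0,T}(\varphi,u)/T\geq\rho$. On every basis there is an \emph{average optimal} control, that is, a control with $J_{0,T}(\varphi,u)/T\to\rho$.
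\end{theo}

\begin{proof}
By Theorem~\ref{theo: Lip}, it suffices to prove \eqref{rate T} and \eqref{rate lambda} for $\varphi=0$. Put $v(T):=V_{0,T}(0)$. By Theorem~\ref{theo: Lip}, Lemma~\ref{lemm: memory} (i) and \eqref{growth}, every control satisfies
\begin{equation}\label{restart}
\bE|V_{0,T}(\Phi^{0,u}_t)-v(T)|\leq Cm(t\wedge T).
\end{equation}
So Lemma~\ref{lemm: DPP} gives
\begin{equation}\label{additive}
|v(t+T)-v(t)-v(T)|\leq Cm(t\wedge T).
\end{equation}
The function $v$ is locally bounded. Iterating \eqref{additive}, we get $\limsup_{t\to\infty}|v(t)/t-v(T)/T|\leq Cm(T)/T$. As $m(T)/T\to0$, the limit $\rho:=\lim_{t\to\infty}v(t)/t$ exists, and \eqref{rate T} holds.

For $S<\infty$, Fubini's theorem gives
\[
J_{\lambda,S}(0,u)=\lambda\int^\infty_0e^{-\lambda t}J_{0,t\wedge S}(0,u)\rd t.
\]
Every control satisfies $J_{0,t}(0,u)\geq v(t)$. Conversely, let $J_{0,S}(0,u)\leq v(S)+1$. Then Lemma~\ref{lemm: DPP}, \eqref{restart} and \eqref{additive} show, for all $t\leq S$, that
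\[
J_{0,t}(0,u)\leq v(S)+1-\bE V_{0,S-t}(\Phi_t)\leq v(t)+Cm(t).
\]
By \eqref{rate T} and the concavity of $m$, it follows that
\[
\Bigl|V_{\lambda,S}(0)-\rho\lambda\int^\infty_0e^{-\lambda t}(t\wedge S)\rd t\Bigr|\leq C\lambda\int^\infty_0e^{-\lambda t}m(t)\rd t\leq Cm(1/\lambda).
\]
Letting $S\to\infty$ proves \eqref{rate lambda}. By the Cauchy--Schwarz inequality, the right sides of \eqref{rate T} and \eqref{rate lambda} are $O(T^{1/2})$ and $O(\lambda^{-1/2})$. This gives the two limits and the lower bound.

Finally, put $t_j:=j(j-1)/2$, and apply Lemma~\ref{lemm: DPP} (iii) successively on the intervals $[t_j,t_{j+1}]$, which have length $j$. By \eqref{rate T}, \eqref{growth} and Lemma~\ref{lemm: memory} (i), the expected cost on the $j$-th interval is at most $\rho j+C_\varphi\sqrt j$. An incomplete interval contributes at most $C_\varphi j=o(t_j)$. The resulting control is therefore average optimal.
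\end{proof}

\begin{rem}\label{rem: sharp}
The order $m$ in these bounds is attained for every kernel. Take $n=1$, $b=\sigma=1$ and $h(x,u)=x$. Then $\rho=[K]_1$, and
\[
V_{0,T}(0)-\rho T=-\int^T_0\bar K(t)\rd t,\qquad V_\lambda(0)-\rho/\lambda=-\int^\infty_0e^{-\lambda t}\bar K(t)\rd t.
\]
\end{rem}

From now on, inputs are taken in $\bH$. By Lemma~\ref{lemm: memory} (i) and \eqref{growth}, the forward curve stays in $\bH$, and
\begin{equation}\label{H growth}
\|[\Phi^{\varphi,u}_t]_\bH\|_\bP\leq C_\varphi m(t).
\end{equation}
Put $w_\lambda:=V_\lambda-V_\lambda(0)$ and $\rho_\lambda:=\lambda V_\lambda(0)$ for $\lambda>0$, and $\rho_0:=\rho$. Define
\begin{equation}\label{M}
M^\lambda_t:=\int^t_0e^{-\lambda s}\{h(X(s),u(s))-\rho_\lambda\}\rd s+e^{-\lambda t}w_\lambda(\Phi_t).
\end{equation}
For $\lambda>0$, this is the process \eqref{DPP} with $T=\infty$, minus $V_\lambda(0)$. Hence
\begin{equation}\label{Bellman}
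M^\lambda\text{ is a submartingale for every control, and }\inf_u\bE M^\lambda_t=w_\lambda(\varphi)\text{ for all }t\geq0.
\end{equation}

\begin{theo}\label{theo: Bellman}
Every sequence $\lambda_j\downarrow0$ has a subsequence along which $w_{\lambda_j}$ converges pointwise on $\bH$. Each limit $w_0$ satisfies $|w_0(\varphi)-w_0(\varphi')|\leq C[\varphi-\varphi']_\bH$, and \eqref{Bellman} holds with $\lambda=0$ on every basis. In particular, $w_0$ solves the ergodic Bellman equation
\begin{equation}\label{ergodic Bellman}
w_0(\varphi)+\rho t=\inf_u\bE\Bigl[\int^t_0h(X(s),u(s))\rd s+w_0(\Phi_t)\Bigr],\qquad\varphi\in\bH,\ t\geq0.
\end{equation}
No other constant than $\rho$ admits a Lipschitz solution of \eqref{ergodic Bellman}.
\end{theo}

\begin{proof}
The functions $w_\lambda$ vanish at $0$ and are uniformly Lipschitz on the separable space $\bH$. A diagonal argument gives the subsequence. Fix $t$ and $\varphi$. We claim that, along the subsequence,
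\begin{equation}\label{uniform}
\sup_u\bE|w_{\lambda_j}(\Phi_t)-w_0(\Phi_t)|\to0.
\end{equation}
Let $P_i$ average a function over the dyadic intervals of length $2^{-i}$ in $(0,i)$, and set it to zero on $(i,\infty)$. By \eqref{growth}, uniformly in $u$,
\[
\bE[\Phi_t-P_i\Phi_t]_\bH\leq[(I-P_i)\varphi(t+\cdot)]_\bH+C_{t,\varphi}\sum_{k\geq0}\Bigl(\int^t_0[(I-P_i)K(s+\cdot)]^2_{(k,k+1)}\rd s\Bigr)^{1/2}.
\]
Each summand tends to zero as $i\to\infty$ and is at most $\sqrt t\,[K]_{(k,k+1)}$. So the right side tends to zero. For fixed $i$, the convergence $w_{\lambda_j}\to w_0$ is locally uniform on the finite-dimensional range of $P_i$. Together with \eqref{H growth}, this proves \eqref{uniform}.

Since $\rho_{\lambda_j}\to\rho$, it follows that $\sup_u\bE|M^{\lambda_j}_t-M^0_t|\to0$. Thus \eqref{Bellman} passes to the limit. If \eqref{ergodic Bellman} has a Lipschitz solution with a constant $\rho'$, then \eqref{H growth} gives $V_{0,t}(0)=\rho't+O(m(t))$, and so $\rho'=\rho$.
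\end{proof}

We do not claim that $w_0$ is unique. Below, $w_0$ is any fixed limit.

\begin{defi}
Let $\lambda\geq0$ and $\varphi\in\bH$. A control is \emph{$\lambda$-optimal} if $M^\lambda$ is a martingale.
\end{defi}

For $\lambda>0$ this means exactly that $J_{\lambda,\infty}(\varphi,u)=V_\lambda(\varphi)$. Indeed, by \eqref{H growth}, $\bE M^\lambda_t+V_\lambda(0)$ increases from $V_\lambda(\varphi)$ to $J_{\lambda,\infty}(\varphi,u)$. A $0$-optimal control is average optimal, and it satisfies $|J_{0,T}(\varphi,u)-\rho T|\leq C_\varphi m(T)$. Average optimality alone cannot imply a pointwise optimality condition, because it ignores the control on bounded time intervals.

\subsection{Optimal feedback controls}

In this subsection, $U$ is compact and $\sigma=\sigma(x)$ does not depend on $u$. Put
\[
\theta(x,u):=\sigma(x)^{-1}\{b(x,u)-b(x,u_*)\},\qquad\cH(x,z):=\min_{u\in U}\{h(x,u)+\langle z,\theta(x,u)\rangle\},
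\]
and let $\hat a(x,z)$ be a Borel minimizer. The function $\theta$ is bounded, so $\cH$ is Lipschitz in $z$.

\begin{theo}\label{theo: feedback}
For every $\lambda\geq0$, there is a Borel map $z_\lambda:\bH\to\bR^n$ with $|z_\lambda|\leq C$ such that the following hold for each $\varphi\in\bH$.
\begin{itemize}
\item[(i)]
Under the constant control $u_*$, the pair $(\cY(t),\cZ(t))=(w_\lambda(\Phi_t),z_\lambda(\Phi_t))$ is a version of a solution of
\begin{equation}\label{BSDE}
\mathrm d\cY(t)=-\{\cH(X(t),\cZ(t))-\rho_\lambda-\lambda\cY(t)\}\rd t+\langle\cZ(t),\mathrm dW(t)\rangle,\qquad t\geq0.
\end{equation}
For $\lambda=0$, this is an ergodic BSDE.
\item[(ii)]
Equation \eqref{state} with the feedback $u(t)=\hat a(X(t),z_\lambda(\Phi_t))$ has a solution on some basis, and every such solution is $\lambda$-optimal.
\end{itemize}
\end{theo}

\begin{proof}
Fix $T<\infty$. On a basis with the Brownian filtration and the control $u_*$, let $(\cY,\cZ)$ be the square integrable solution \cite{PaPe90} of the Lipschitz BSDE \eqref{BSDE} on $[0,T]$ with $\cY(T)=w_\lambda(\Phi_T)$. It is a functional of the driving Brownian motion.

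Let $u$ be a control on any basis. The process $W+\int^\cdot_0\theta(X,u)\rd s$ is a Brownian motion on $[0,T]$ under an equivalent measure, and $(X,\Phi)$ is the system with control $u_*$ driven by this process. Evaluate $(\cY,\cZ)$ along it. The Girsanov densities have moments of all orders, so It\^o's formula gives
\begin{equation}\label{verification}
\bE M^\lambda_T=\cY(0)+\bE\int^T_0e^{-\lambda t}\bigl\{h(X,u)+\langle\cZ,\theta(X,u)\rangle-\cH(X,\cZ)\bigr\}\rd t.
\end{equation}
The integrand is nonnegative. It vanishes for $u=\hat a(X,\cZ)$, and this control is realized on the original Brownian basis by a Girsanov change of measure. By \eqref{Bellman}, we get $\cY(0)=w_\lambda(\varphi)$. For this control, $M^\lambda$ is then a submartingale with constant expectation, hence a martingale. Replacing $w_\lambda(\Phi_t)$ by $\cY(t)$ in \eqref{M} gives a martingale with the same terminal value. Therefore $\cY(t)=w_\lambda(\Phi_t)$ a.s., and the solutions for different $T$ are consistent.

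It remains to represent $\cZ$. For $\delta\in(0,1]$, define the continuous function
\[
z^\delta(\chi):=\delta^{-1}\bE\bigl[w_\lambda(\Phi^{\chi,u_*}_\delta)W(\delta)\bigr],\qquad\chi\in\bH.
\]
By Lemmas~\ref{lemm: memory} and \ref{lemm: spread}, $\|w_\lambda(\Phi^{\chi,u_*}_\delta)-w_\lambda(\bar\Phi^\chi_\delta)\|_\bP\leq C\sqrt\delta$. Hence $|z^\delta|\leq C$. Under the control $u_*$, the flow property and \eqref{BSDE} give
\[
z^\delta(\Phi_t)=\delta^{-1}\bE_t\bigl[\cY(t+\delta)\{W(t+\delta)-W(t)\}\bigr]=\bE_t\Bigl[\frac1\delta\int^{t+\delta}_t\cZ(s)\rd s\Bigr]+r^\delta(t).
\]
The term $r^\delta$ comes from the drift of \eqref{BSDE}, and $\bE\int^T_0|r^\delta|^2\rd t=O(\delta)$ by the Cauchy--Schwarz inequality. Thus $z^\delta(\Phi)\to\cZ$ in $L^2(\Omega\times(0,T))$, and so $|\cZ|\leq C$. Along $\delta=2^{-j}$ the convergence holds almost everywhere, by Lebesgue's differentiation theorem, conditional dominated convergence, and the summability of the errors. Let $z_\lambda:=\lim_jz^{2^{-j}}$ where this limit exists, and $z_\lambda:=0$ elsewhere. This proves (i).

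The drift $\theta(X,\hat a(X,z_\lambda(\Phi)))$ is a bounded nonanticipating functional of $W$. Girsanov's theorem on the canonical space \cite[Corollary 3.5.2]{KaSh91} therefore gives a solution of the closed-loop equation on $[0,\infty)$. Every solution is $\lambda$-optimal by \eqref{verification}.
\end{proof}

\section{Pontryagin's maximum principle at every discount rate}\label{section: MP}

We again allow $\sigma$ to depend on $u$, and add the following assumption.

\begin{assum}\label{assum: smooth}
The derivatives $\partial_xb$, $\partial_x\sigma$ and $\partial_xh$ exist and are continuous on $\bR^n\times U$.
\end{assum}

Fix $\lambda\geq0$, $\varphi\in\bH$, and a $\lambda$-optimal control $\hat u$ on any basis. Let $\hat X$ be its state and $\hat\sigma:=\sigma(\hat X,\hat u)$. We write $b_x,\sigma_x,h_x$, and later $b_u,\sigma_u,h_u$, for the derivatives along $(\hat X,\hat u)$. The square integrable martingale $M:=M^\lambda$ has the Kunita--Watanabe decomposition
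\[
M_t=M_0+\int^t_0e^{-\lambda s}\langle\zeta(s),\mathrm dW(s)\rangle+M^\perp_t,
\]
where $M^\perp$ is orthogonal to $W$.

\begin{lemm}\label{lemm: zeta}
We have $|\zeta|\leq C$ almost everywhere.
\end{lemm}

\begin{proof}
Let $\delta\leq1$. In the expression \eqref{M} for $M_{t+\delta}$, replace $(\hat X,\hat u)$ on $(t,t+\delta)$ by $(\bar X^{\Phi_t}(\cdot-t),u_*)$, and replace $\Phi_{t+\delta}$ by $\bar\Phi^{\Phi_t}_\delta$. The result $\bar M$ is $\cF_t$-measurable. Apply Lemmas~\ref{lemm: memory} and \ref{lemm: spread} to the shifted system under $\bP(\,\cdot\,|\Omega')$, for each $\Omega'\in\cF_t$ of positive probability. As $w_\lambda$ is Lipschitz, we get $\bE_t|M_{t+\delta}-\bar M|^2\leq Ce^{-2\lambda t}\delta$. This bounds the conditional variance of $M_{t+\delta}$, so $\bE_t\int^{t+\delta}_te^{-2\lambda(s-t)}|\zeta(s)|^2\rd s\leq C\delta$. Divide by $\delta$ and let $\delta\downarrow0$, using Fatou's lemma.
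\end{proof}

Let $\bL^1$ and $\bL^\infty$ be the spaces of progressively measurable processes $\xi$ for which the sequence $(\bE\int^{k+1}_k|\xi|^2\rd t)^{1/2}$, $k\geq0$, is summable and bounded, respectively. Then $\bL^\infty$ is the dual of $\bL^1$. Splitting $f$ and $g$ over unit intervals, we see from Young's inequality and the It\^o isometry that
\begin{equation}\label{Young}
\|G\star(f,g)\|_{\bL^1}\leq2[G]_\bH\bigl(\|f\|_{\bL^1}+\|g\|_{\bL^1}\bigr)
\end{equation}
for every kernel $G$. From now on, $G(t):=e^{-\lambda t}K(t)$.

For $Y\in\bL^\infty$, let $\int^t_0Z(t,s)\rd W(s)$ be the orthogonal projection of $Y(t)$ onto the stochastic integrals, with $Z$ jointly measurable. Put
\begin{equation}\label{pq}
p(t):=\bE_t\int^\infty_tG(s-t)Y(s)\rd s,\qquad q(t):=\int^\infty_tG(s-t)Z(s,t)\rd s.
\end{equation}
These integrals converge absolutely and define elements of $\bL^\infty$, by the Cauchy--Schwarz inequality on each unit interval in $s$. Fubini's theorem gives the duality relation
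\begin{equation}\label{duality}
\bE\int^\infty_0\langle Y,G\star(f,g)\rangle\rd t=\bE\int^\infty_0\{\langle p,f\rangle+\langle q,g\rangle\}\rd t,\qquad f,g\in\bL^1.
\end{equation}
Let $H(x,u,p,q):=h(x,u)+\langle b(x,u),p\rangle+\langle\sigma(x,u),q\rangle$. The \emph{adjoint equation} is
\begin{equation}\label{adjoint}
Y(t)=\partial_xH(\hat X(t),\hat u(t),p(t),q(t)),\qquad t\geq0.
\end{equation}
In the Brownian filtration, one defines $Z(t,s)$ for $s>t$ by martingale representation. Then \eqref{adjoint} says that $(Y,Z)$ is an adapted M-solution of the infinite horizon BSVIE of \cite[Section 4]{Ha21}:
\[
Y(t)=h_x(t)+\int^\infty_tG(s-t)\Bigl\{b_x(t)^\top Y(s)+\sum^n_{k=1}\sigma^k_x(t)^\top Z^k(s,t)\Bigr\}\rd s-\int^\infty_tZ(t,s)\rd W(s).
\]
For small $\lambda$, this equation need not satisfy the well-posedness condition of \cite{Ha21}. We single out a solution by the identity $\hat\sigma^\top p=\zeta$.

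\begin{theo}\label{theo: MP}
Let Assumptions~\ref{assum: main} and \ref{assum: smooth} hold, let $\lambda\geq0$, and let $\hat u$ be $\lambda$-optimal. There is exactly one $Y\in\bL^\infty$ which satisfies \eqref{adjoint} and $\hat\sigma^\top p=\zeta$. It obeys $\|Y\|_{\bL^\infty}\leq C$ and $|p|\leq C$, with $C$ independent of $\lambda$. Moreover, the following hold for a.e.\ $t$, a.s.
\begin{itemize}
\item[(i)]
If $U$ is convex and $b,\sigma,h$ are continuously differentiable in $(x,u)$ with bounded derivatives, then
\[
\bigl\langle\partial_uH(\hat X(t),\hat u(t),p(t),q(t)),a-\hat u(t)\bigr\rangle\geq0\quad\text{for all }a\in U.
\]
\item[(ii)]
If $\sigma$ does not depend on $u$, then $\hat u(t)$ minimizes $H(\hat X(t),\cdot,p(t),q(t))$ over $U$.
\end{itemize}
\end{theo}

\begin{proof}
We damp the linearized equation and compensate by a change of measure, in the spirit of Krylov's quasiderivatives \cite{Kr04}.

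\emph{Step 1: a damped adjoint equation.}
Define $\cA\xi:=G\star((b_x-\kappa)\xi,\sigma_x\xi)$ on $\bL^1$, and let $G_\kappa(t):=e^{-\lambda t}K_\kappa(t)$. Since $G_\kappa+\kappa G*G_\kappa=G$,
\[
(I-\cA)\xi=(I+\kappa G*)\bigl\{\xi-G_\kappa\star(b_x\xi,\sigma_x\xi)\bigr\}.
\]
The first factor has the inverse $I-\kappa G_\kappa*$. By \eqref{Young} and \eqref{kappa}, the second factor differs from the identity by an operator of norm at most $1/2$. So $I-\cA$ is invertible, and $\|(I-\cA)^{-1}\|\leq C$. The same argument applies with $K$ in place of $G$.

The process $\pi:=(\hat\sigma^\top)^{-1}\zeta$ is bounded by Lemma~\ref{lemm: zeta}. Let $Y:=(I-\cA^*)^{-1}(h_x+\kappa\pi)$. Then $\|Y\|_{\bL^\infty}\leq C$. By \eqref{duality}, $Y$ is the only solution in $\bL^\infty$ of
\begin{equation}\label{damped}
Y=\partial_xH(\hat X,\hat u,p,q)+\kappa(\pi-p).
\end{equation}
This already gives the uniqueness assertion. For existence, we must show that $p=\pi$.

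\emph{Step 2: a variational inequality.}
Let $T\in\bN$, and let $\theta$ be a bounded progressively measurable process. In the setting of (i), let $v$ be a bounded process such that $\hat u+v$ is a control. Otherwise let $v=0$, and omit all terms containing $v$. For $\epsilon\in(0,1)$, put $u^\epsilon:=\hat u+\epsilon v$, and let
\[
X^\epsilon=\varphi+K\star\bigl(b(X^\epsilon,u^\epsilon)-\epsilon\sigma(X^\epsilon,u^\epsilon)\theta,\ \sigma(X^\epsilon,u^\epsilon)\bigr).
\]
Let $\cD^\epsilon$ be the stochastic exponential of $\epsilon\int^\cdot_0\langle\theta,\mathrm dW\rangle$ at time $T$. Under $\cD^\epsilon\bP$, the process $X^\epsilon$ is the state for the control $u^\epsilon$ on $[0,T]$. Denote the corresponding variable \eqref{M} by $M^\epsilon_T$. By \eqref{Bellman} and the optimality of $\hat u$,
\begin{equation}\label{comparison}
0\leq\bE[\cD^\epsilon M^\epsilon_T]-\bE M_T=\bE[M^\epsilon_T-M_T]+\bE[(\cD^\epsilon-1)M^\epsilon_T].
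\end{equation}

By \eqref{local} and dominated convergence, as in \cite[Section 4.1]{Ha21}, the difference quotients of $X^\epsilon$ and of its two integrands converge in $L^2(\Omega\times(0,T))$. Their limits are the solution $(\xi,f,g)$ of
\begin{equation}\label{variational}
\xi=K\star(f,g),\qquad f=b_x\xi+b_uv-\hat\sigma\theta,\qquad g=\sigma_x\xi+\sigma_uv.
\end{equation}
Also, $(\cD^\epsilon-1)/\epsilon\to\int^T_0\langle\theta,\mathrm dW\rangle$ and $M^\epsilon_T\to M_T$ in $L^2(\Omega)$. Divide \eqref{comparison} by $\epsilon$, and bound the change of $w_\lambda(\Phi_T)$ by the Lipschitz estimate. In the limit,
\begin{equation}\label{VI}
0\leq\bE\int^T_0e^{-\lambda t}\{\langle h_x,\xi\rangle+\langle h_u,v\rangle+\langle\zeta,\theta\rangle\}\rd t+C\,\bE\bigl[N_T[f,g]\bigr]_\bH.
\end{equation}
The right side is continuous in $\theta\in L^2(\Omega\times(0,T))$. Hence \eqref{VI} holds for all progressively measurable $\theta$ in this space.

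\emph{Step 3: the limit $T\to\infty$.}
Let $\eta$ be a bounded progressively measurable process, and suppose that $\eta$ and $v$ vanish after some fixed time. By Step 1, there is $\xi\in\bL^1$ with
\[
\xi=K\star\bigl((b_x-\kappa)\xi+b_uv+\eta,\ \sigma_x\xi+\sigma_uv\bigr).
\]
It solves \eqref{variational} for $\theta:=\hat\sigma^{-1}(\kappa\xi-\eta)$, and $f,g\in\bL^1$. By \eqref{block} and dominated convergence,
\[
\bE\bigl[N_T[f,g]\bigr]_\bH\leq\sqrt2\sum^{T-1}_{i=0}[K(T-1-i+\cdot)]_\bH\|f,g\|_{(i,i+1)}\to0\quad\text{as }T\to\infty.
\]
Thus \eqref{VI} yields
\[
0\leq\bE\int^\infty_0e^{-\lambda t}\{\langle h_x+\kappa\pi,\xi\rangle+\langle h_u,v\rangle-\langle\pi,\eta\rangle\}\rd t.
\]
Now $(I-\cA)(e^{-\lambda\cdot}\xi)=G\star(e^{-\lambda\cdot}(b_uv+\eta),e^{-\lambda\cdot}\sigma_uv)$ and $(I-\cA^*)Y=h_x+\kappa\pi$. By \eqref{duality}, the last inequality becomes
\[
0\leq\bE\int^\infty_0e^{-\lambda t}\bigl\{\langle\partial_uH(\hat X,\hat u,p,q),v\rangle+\langle p-\pi,\eta\rangle\bigr\}\rd t.
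\]
Taking $v=0$ and varying $\eta$ gives $p=\pi$. So \eqref{damped} reduces to \eqref{adjoint}, and $|p|\leq C$. For (i), take $v=(a-\hat u)\1_S$, where $a$ runs through a countable dense subset of $U$, and $S$ is any progressive set on which $t$ and $\hat u$ are bounded.

\emph{Step 4: proof of (ii).}
Let $u$ be a control, and put $\theta:=\hat\sigma^{-1}\{b(\hat X,u)-b(\hat X,\hat u)\}$, which is bounded. Under the associated Girsanov measure $\bQ$ on $[0,T]$, the process $\hat X$ is the state for the control $u$, with the same forward curve. Moreover, $\bE_\bQ[M_T-M_0]=\bE_\bQ\int^T_0e^{-\lambda t}\langle\zeta,\theta\rangle\rd t$. Hence \eqref{Bellman} and $\zeta=\hat\sigma^\top p$ give
\[
0\leq\bE_\bQ\int^T_0e^{-\lambda t}\{H(\hat X,u,p,q)-H(\hat X,\hat u,p,q)\}\rd t.
\]
Given $a\in U$, take $u=a$ on the set where $H(\hat X,a,p,q)<H(\hat X,\hat u,p,q)$, and $u=\hat u$ elsewhere. This set must then be null. Assertion (ii) follows by continuity in $a$.
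\end{proof}

\section{Examples}\label{section: examples}

\subsection{Fractional stochastic differential equations}

\begin{exam}\label{exam: FSDE}
Let $\alpha\in(1/2,1]$ and $k_\alpha(t):=t^{\alpha-1}/\Gamma(\alpha)$. Equation \eqref{FSDE} means
\[
X=x_0+k_\alpha\star(b_0(X,u),\sigma(X,u)).
\]
Suppose that $b_0,\sigma,h$ satisfy Assumption~\ref{assum: main} (ii), (iii), and that, for some $\mu\in(0,L]$,
\[
\langle b_0(x,u)-b_0(x',u),x-x'\rangle\leq L-\mu|x-x'|^2.
\]
This allows drifts with several stable equilibria. Put $c:=L^2/\mu$ and $b(x,u):=b_0(x,u)+cx$. Then
\[
|b(x,u)-b(x',u)|^2\leq(c^2-L^2)|x-x'|^2+2cL.
\]
Let $K$ solve $K+ck_\alpha*K=k_\alpha$. In terms of Mittag-Leffler functions \cite{GKMR14},
\[
K(t)=t^{\alpha-1}E_{\alpha,\alpha}(-ct^\alpha),\qquad\bar K(t)=c^{-1}E_\alpha(-ct^\alpha),\qquad[K]_1=1/c.
\]
The kernel $K$ is completely monotone and square integrable. For $\alpha<1$, we have $\bar K(t)\sim t^{-\alpha}/(c^2\Gamma(1-\alpha))$ as $t\to\infty$, so $\bar K$ is square integrable as well. Applying $I-cK*$ shows that \eqref{FSDE} is equivalent to \eqref{state} with $\varphi=c\bar Kx_0\in L^2$. Assumption~\ref{assum: main} holds with $\ell=\sqrt{c^2-L^2}$ and a larger constant in place of $L$.

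Theorem~\ref{theo: ergodic} now gives a constant $\rho$, independent of $x_0$, such that
\[
|\lambda V_\lambda-\rho|\leq C(1+|x_0|)\lambda^\alpha,\qquad|T^{-1}V_{0,T}-\rho|\leq C(1+|x_0|)T^{-\alpha}
\]
for $0<\lambda\leq1\leq T$. By Remark~\ref{rem: sharp}, the exponent $\alpha$ cannot be improved.

After translating the state by $x_0$, the input is $0\in\bH$. So Theorems~\ref{theo: Bellman}, \ref{theo: feedback} and \ref{theo: MP} apply under their respective hypotheses. For $\lambda>0$, the identity $K=k_\alpha-cK*k_\alpha$ and \eqref{duality} show that $(p,q)$ is also given by \eqref{pq} with $k_\alpha$ in place of $K$ and $Y-cp$ in place of $Y$. Hence $Y-cp$ solves the adjoint equation written for \eqref{FSDE} in \cite[Section 4.3]{Ha21}, now at every positive discount rate.
\end{exam}

\subsection{A phase transition}

Let $n=1$, $U=[-2,2]$, $\epsilon>0$ and $|\nu|\leq1$. Consider
\begin{equation}\label{model}
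{}^{\mathrm C}\!D^\alpha_{0+}X=-X+u+\sqrt\epsilon\,\frac{\mathrm dW}{\mathrm dt},\qquad X(0)=0,\qquad h_\nu(x,u):=\tfrac12u^2-|x|-\nu x.
\end{equation}
Thus $X=K\star(u,\sqrt\epsilon)$, where $K$ has Laplace transform $1/(1+z^\alpha)$ and $[K]_1=1$. Assumption~\ref{assum: main} holds uniformly in $\nu$. The ergodic value $\rho(\nu)$ is even and concave. For $\alpha\in(1/2,1)$, put
\[
\Psi(\omega):=|1+(\mathrm i\omega)^\alpha|^2-1=2\cos(\pi\alpha/2)|\omega|^\alpha+|\omega|^{2\alpha},\qquad I_\alpha:=\frac1\pi\int^\infty_0\frac{\mathrm d\omega}{\Psi(\omega)}.
\]
The integral converges at infinity because $\alpha>1/2$, and at zero because $\alpha<1$.

\begin{theo}\label{theo: phase}
Let $\alpha\in(1/2,1)$ and $0<\epsilon<1/(4I_\alpha)$, and put $x_*:=\frac12-\sqrt{\epsilon I_\alpha}>0$. Then
\begin{equation}\label{corner}
\rho(\nu)\leq\rho(0)-x_*|\nu|,\qquad|\nu|\leq1.
\end{equation}
In particular, $\rho$ is not differentiable at $0$. For $\nu=0$, there are average optimal controls $u^+$ and $u^-$ whose states satisfy
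\[
\liminf_{T\to\infty}\frac1T\,\bE\int^T_0X^+(t)\rd t\geq x_*,\qquad\limsup_{T\to\infty}\frac1T\,\bE\int^T_0X^-(t)\rd t\leq-x_*.
\]
\end{theo}

\begin{proof}
\emph{Step 1: a periodic problem.}
Extend $K$ by zero to $(-\infty,0]$. For $T\in\bN$, put $K^T(t):=\sum_{j\in\mathbb Z}K(t+jT)$ and
\[
\xi^u(t):=\int^T_0K^T(t-s)\{u(s)\rd s+\sqrt\epsilon\rd W(s)\},\qquad t\in(0,T).
\]
Write $\xi:=\xi^0$, and define
\[
F_T(\nu):=-\frac\epsilon T\log\bE\exp\Bigl(\frac1\epsilon\int^T_0(|\xi|+\nu\xi)\rd t\Bigr).
\]
The formula of Bou\'e and Dupuis~\cite{BoDu98} states that
\[
-\log\bE e^{-S(W)}=\inf_v\bE\Bigl[\frac12\int^T_0v^2\rd t+S\Bigl(W+\int^\cdot_0v\rd t\Bigr)\Bigr]
\]
for bounded Borel $S$. The infimum is over square integrable processes $v$ which are progressive for the Brownian filtration. Apply it to the truncations of $S=-\epsilon^{-1}\int^T_0(|\xi|+\nu\xi)\rd t$, and write $u=\sqrt\epsilon\,v$.

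Let $u'$ be the projection of $u$ onto $[-2,2]$. Replacing $u$ by $u'$ lowers $\frac12\int u^2$ by at least $2\int|u-u'|$. It changes $\epsilon S$, and each of its truncations, by at most this amount, since $\int^T_0K^T\rd t=1$. So the infimum may be restricted to $U$-valued controls. The truncation can then be removed, uniformly in $u$, and we get
\begin{equation}\label{periodic}
TF_T(\nu)=\inf_{|u|\leq2}\bE\int^T_0h_\nu(\xi^u,u)\rd t.
\end{equation}
The difference $\xi^u-X$ consists of the terms $j\geq1$ of $K^T$. Hence
\[
\bE|\xi^u(t)-X(t)|\leq2\bar K(t)+\sqrt\epsilon\,[K(t+\cdot)]_\bH,
\]
and the right side tends to zero as $t\to\infty$. By Theorem~\ref{theo: ergodic}, $F_T(\nu)\to\rho(\nu)$.

\emph{Step 2: an infrared bound.}
Let $\bE^T$ be the expectation under the probability with density proportional to $\exp(\epsilon^{-1}\int^T_0|\xi|\rd t)$. Put $\omega_k:=2\pi k/T$ and $\hat\xi_k:=T^{-1}\int^T_0\xi(t)e^{-\mathrm i\omega_kt}\rd t$. We claim that
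\begin{equation}\label{infrared}
\bE^T|\hat\xi_k|^2\leq\frac\epsilon{T\Psi(\omega_k)},\qquad k\neq0.
\end{equation}
Under $\bP$, the coefficients $\hat\xi_k$ are centered Gaussian, independent up to complex conjugation, and $\bE|\hat\xi_k|^2=\epsilon/\{T(1+\Psi(\omega_k))\}$.

We discretize the circle. Let $\delta:=T/(2N)$, and let $(\Delta x)_j:=\delta^{-2}(x_{j+1}-2x_j+x_{j-1})$ for $j\in\mathbb Z/2N\mathbb Z$. Put $\mathsf A:=\delta\epsilon^{-1}\Psi(\sqrt{-\Delta})$. The eigenvalues of $\sqrt{-\Delta}$ are
\[
\omega^\delta_k:=\frac2\delta|\sin(\omega_k\delta/2)|\in\Bigl[\frac2\pi|\omega_k|,|\omega_k|\Bigr],\qquad-N<k\leq N.
\]
Let $x$ be the centered Gaussian vector with inverse covariance $\mathsf A+\delta\epsilon^{-1}I$, viewed as a step function on $(0,T)$. Its discrete Fourier coefficients $\hat x_k$ have variances $\epsilon/\{T(1+\Psi(\omega^\delta_k))\}$. As $N\to\infty$, these converge to the variances of $\hat\xi_k$, and they have a summable bound which does not depend on $N$. So $x\to\xi$ in law in $L^2(0,T)$. Gaussian vectors with bounded second moments have uniformly bounded exponential moments of the norm. Therefore the laws weighted by $\exp(\epsilon^{-1}\int^T_0|x|\rd t)$ converge as well. It thus suffices to prove \eqref{infrared} on the lattice, with $\omega^\delta_k$ in place of $\omega_k$.

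We follow the Gaussian domination argument of \cite{FILS78}; see also \cite{Bi09}. For $f\in\bR^{2N}$, define
\[
\mathsf Z(f):=\int\exp\Bigl(-\frac12\langle x+f,\mathsf A(x+f)\rangle\Bigr)\prod_j\exp\Bigl(\frac\delta\epsilon\Bigl(|x_j|-\frac{x^2_j}2\Bigr)\Bigr)\rd x.
\]
The weighted lattice law has density proportional to the integrand of $\mathsf Z(0)$. For $s\in(0,1)$,
\[
(-\Delta)^s=\frac{\sin\pi s}\pi\int^\infty_0\{I-\mu(\mu-\Delta)^{-1}\}\mu^{s-1}\rd\mu.
\]
The entries of $(\mu-\Delta)^{-1}$ are $c_\mu(r^{|i-j|}+r^{2N-|i-j|})$, with $c_\mu>0$ and $r=r(\mu)\in(0,1)$. Take $s=\alpha/2$ and $s=\alpha$, and recall that $\cos(\pi\alpha/2)>0$. We see that the matrix $(-\mathsf A_{i,1-j})_{1\leq i,j\leq N}$ is a positive mixture of the matrices $(r^{i+j-1}+r^{2N+1-i-j})$. It is therefore positive semidefinite.

This matrix couples the two halves of the circle which are exchanged by $j\mapsto1-j$. The exponential of a positive semidefinite bilinear form is a positive definite kernel. So the Cauchy--Schwarz inequality gives
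\begin{equation}\label{RP}
\mathsf Z(f)^2\leq\mathsf Z(f^+)\mathsf Z(f^-),
\end{equation}
where $f^+$ and $f^-$ are the symmetric extensions of the two halves of $f$.

The function $\mathsf Z$ is continuous and invariant under rotations and under adding constants to $f$. It tends to zero at infinity modulo constants, so it attains its maximum. Choose a maximizer $f$ with the least number of unequal neighboring pairs. If $f$ is not constant, we may assume $f_0\neq f_1$. By \eqref{RP}, both $f^+$ and $f^-$ are maximizers, and one of them has fewer unequal pairs than $f$. This is a contradiction. Hence $\mathsf Z(f)\leq\mathsf Z(0)$ for all $f$.

Expanding $\mathsf Z(tf)\leq\mathsf Z(0)$ to second order in $t$ shows that the weighted mean of $\langle x,\mathsf Af\rangle^2$ is at most $\langle f,\mathsf Af\rangle$. Take for $f$ the cosine and sine eigenvectors of frequency $k$, where $0<|k|<N$. We find that the weighted mean of $|\hat x_k|^2$ is at most $\epsilon/\{T\Psi(\omega^\delta_k)\}$. This proves \eqref{infrared}.

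\emph{Step 3: proof of \eqref{corner}.}
By Parseval's identity, \eqref{infrared} and the monotonicity of $\Psi$,
\[
\bE^T\Bigl[\frac1T\int^T_0|\xi-\hat\xi_0|^2\rd t\Bigr]\leq\frac{2\epsilon}T\sum_{k\geq1}\frac1{\Psi(\omega_k)}\leq\epsilon I_\alpha.
\]
The control $u\equiv1$ gives $\xi^u=1+\xi$, so \eqref{periodic} shows that $F_T(0)\leq-\frac12$. By Jensen's inequality,
\[
\bE^T\Bigl[\frac1T\int^T_0|\xi|\rd t\Bigr]\geq-\frac\epsilon T\log\bE^T\exp\Bigl(-\frac1\epsilon\int^T_0|\xi|\rd t\Bigr)=-F_T(0)\geq\frac12.
\]
Consequently, $\bE^T|\hat\xi_0|\geq\frac12-\sqrt{\epsilon I_\alpha}=x_*$. The weighted law of $\xi$ is symmetric. Using $\cosh y\geq\frac12e^{|y|}$ and Jensen's inequality again, we get
\[
F_T(\nu)-F_T(0)=-\frac\epsilon T\log\bE^T\cosh\Bigl(\frac{\nu T\hat\xi_0}\epsilon\Bigr)\leq\frac{\epsilon\log2}T-x_*|\nu|.
\]
Letting $T\to\infty$ proves \eqref{corner}.

\emph{Step 4: two optimal controls.}
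For $j\in\bN$, let $\nu_j:=j^{-\alpha/2}$. Choose a control $u_j$, adapted to the Brownian filtration, which is within $1$ of optimal on $[0,j]$ for the cost $h_{\nu_j}$. Let $X_j$ be its state, and let $c_j$ be its expected cost on $[0,j]$ for $h_0$. By \eqref{rate T} and \eqref{corner},
\[
c_j\geq\rho(0)j-Cj^{1-\alpha},\qquad c_j-\nu_j\bE\int^j_0X_j\rd t\leq(\rho(0)-x_*\nu_j)j+Cj^{1-\alpha}.
\]
Since $|\bE X_j|\leq2$, these inequalities imply
\[
c_j\leq\rho(0)j+Cj^{1-\alpha/2},\qquad\bE\int^j_0X_j\rd t\geq x_*j-Cj^{1-\alpha/2}.
\]
With $t_j=j(j-1)/2$, define $u^+$ on $[t_j,t_{j+1})$ by applying $u_j$ to $W(t_j+\cdot)-W(t_j)$. The system is linear, so its state on this interval is a copy of $X_j$ plus $\Phi_{t_j}$. By Lemma~\ref{lemm: memory} (i), $\bE\int^j_0|\Phi_{t_j}(r)|\rd r\leq Cj^{1-\alpha}$. Summing over $j$ proves the assertions for $u^+$. The control $u^-(W):=-u^+(-W)$ has the same cost and the opposite mean state.
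\end{proof}

\begin{rem}
The transition is caused by memory. For $\alpha=1$, the variational formula of Step 1 and the Feynman--Kac formula identify $\rho(\nu)$ with the lowest eigenvalue of
\[
-\frac{\epsilon^2}2\frac{\mathrm d^2}{\mathrm dx^2}+\frac{x^2}2-\frac\epsilon2-|x|-\nu x.
\]
This eigenvalue is simple and isolated, so it is analytic in $\nu$ for every $\epsilon>0$. Then $\rho'(0)=0$, and every average optimal control for $\nu=0$ has long-run mean state zero.
\end{rem}

\end{document}
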